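\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\Tm{T_{max}}
\newcommand\R{\mathbb{R}}
\def\bOmega{\overline \Omega}
\newcommand\bv{\bar{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of diffusion-driven blowup]{A short proof of diffusion-driven blowup\\ for reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marciniak-Czochra, Karch, Suzuki and Zienkiewicz showed that a system of Gray--Scott type, in which the autocatalytic species does not diffuse, has nonnegative solutions blowing up in finite time at a single point. We give a short proof of their theorem, including its pointwise estimates, in every smooth bounded domain and every dimension. Apart from local existence, it uses only the comparison principle with two explicit barriers. The new step is to control the oscillation of the diffusing component by a growth bound which the ordinary differential equation supplies by itself. This makes the semigroup estimates and the parabolic H\"older theory of the original proof unnecessary, and it gives an explicit range for the exponent in the theorem.

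\medskip

{\bf Keywords:} reaction-diffusion-ODE systems; single-point blowup; comparison principle.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Turing \cite{T52}, it has been known that diffusion can destabilize a homogeneous equilibrium and create spatial patterns. The effect is stronger when one of the reacting species is immobile. For an autocatalytic ordinary differential equation (ODE) coupled to one reaction-diffusion equation, the regular patterns are themselves unstable \cite{MKS17}, and solutions may concentrate into unbounded spikes.

A basic example is the system
\begin{equation}\label{sys}
u_t=d\Delta u-au+u^pf(v),\qquad v_t=\Delta v-bv-u^pf(v)+\kappa
\end{equation}
with no-flux boundary conditions in a bounded domain $\Omega\subset\R^n$. Here $p>1$ and $a,b,\kappa>0$, and the $C^1$ function $f$ vanishes at $0$ and is positive on $(0,\infty)$. Nonnegative solutions have bounded total mass, and the spatially constant ones are bounded. For other solutions, the picture depends on $d$.

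\begin{itemize}
\item For $d>0$, no nonnegative solution blows up in finite time; see \cite{HMP87} and the survey \cite{P10}.
\item For $d=0$, suitably concentrated initial data produce blowup in finite time at exactly one point. This is the theorem of Marciniak-Czochra, Karch, Suzuki and Zienkiewicz \cite[Theorem~3.1]{MKSZ16}. The purpose of this note is to give a simpler proof of it; see Theorem~\ref{thm:blowup} below.
\end{itemize}

The next two remarks compare the two proofs and record what is borrowed.

\begin{rem}[The original proof and the present one]
If $v$ stays above a level $R_0>0$ and $u(0,0)$ is large, the ODE forces blowup. The difficulty is to show that the growing spike of $u$ does not exhaust $v$. In \cite{MKSZ16}, this is done by a bootstrap on the weighted bound
\begin{equation}\label{env}
u(x,t)<\varepsilon|x|^{-\frac{\alpha}{p-1}}.
\end{equation}
Under \eqref{env}, the reaction term is controlled in a space $L^q(\Omega)$ with $q<\infty$. The H\"older theory for parabolic equations with such unbounded sources \cite[Ch.~III, \S10]{LSU} gives a modulus of continuity for $v$. The exponent $\alpha$ is then adjusted to this modulus, and \eqref{env} is recovered from the ODE. Finally, $L^q$--$L^\infty$ estimates of the Neumann heat semigroup bound $v$ from below.

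We start from the other end, with an interval $[0,T)$ on which $v\ge R_0$. The mere existence of $u$ on this interval implies
$$
u(x,t)\le C(T-t)^{-\frac1{p-1}},
$$
where $C$ \emph{does not depend on the initial value of $u$}. Up to each time $t<T$, the function $v$ therefore solves a heat equation with a source of known supremum, and comparison with a quadratic polynomial estimates $v(x,t)-v(0,t)$. The estimate degenerates as $t\to T$, but it is integrable in time, and the ODE needs nothing more. Thus \eqref{env} is derived without ever being assumed, and no exponents have to be matched. A second barrier shows that $v$ stays away from the level $R_0$, which ends the proof.
\qed
\end{rem}

\begin{rem}[Earlier work]
From \cite{MKSZ16} we keep the explicit integration of the ODE with the resulting bound on the blowup time, the idea of comparing the points $x$ and $0$, and the observation that \eqref{env} yields a lower bound for $v$. The reflection argument in Lemma~\ref{lem:osc} is classical; see Brandt \cite{B69} and \cite[\S3.4]{GT}. It is also standard to obtain a blowup rate by integrating a differential inequality up to the final time, as in \cite{FM85}. Our contribution is the use of this rate in place of regularity theory.

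Related blowup theorems are proved in \cite{KSZ16} for activator-inhibitor nonlinearities and in an appendix of \cite{MHKS18} for a shadow system, where $v$ does not depend on $x$. Earlier examples of blowup caused by diffusion go back to Morgan \cite{M90} and to Mizoguchi, Ninomiya and Yanagida \cite{MNY98}; see \cite{QS26} for a recent one and for further references.
\qed
\end{rem}

For $p=2$ and $f(v)=v$, system \eqref{sys} is the Gray--Scott model. In this case our proof allows every $\alpha\in(0,1)$ if $n\geq2$, and every $\alpha\in(0,1/2)$ if $n=1$.

\section{Local-in-time solutions and comparison principle}\label{sec:local}

This section states the two standard facts on which the proof relies. Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary and outer normal $\nu$, and let $0\in\Omega$. We study the problem
\begin{align}
&u_t=-au+u^pf(v) &&\text{in}\quad \bOmega\times(0,\Tm),\label{eq1}\\
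&v_t=\Delta v-bv-u^pf(v)+\kappa &&\text{in}\quad \Omega\times(0,\Tm),\label{eq2}\\
&\partial_\nu v=0 &&\text{on}\quad \partial\Omega\times(0,\Tm),\label{eq3}\\
&u(x,0)=u_0(x),\quad v(x,0)=\bv_0 &&\text{in}\quad \Omega,\label{ini}
\end{align}
where $0\le u_0\in C(\bOmega)$, $\bv_0$ is a positive constant, and $0\le f\in C^1([0,\infty))$. We do not need $f(0)=0$. For definiteness put $f(v)=f(0)$ for $v<0$; these values will never be used.

\begin{rem}[Local existence]\label{rem:local}
The nonlinearities are locally Lipschitz. By the contraction principle \cite[Ch.~6, Theorem~1.4]{Pazy}, problem \eqref{eq1}--\eqref{ini} has a unique maximal mild solution $u,v\in C(\bOmega\times[0,\Tm))$. It depends continuously on the initial data, and it is unbounded if $\Tm<\infty$. Equation \eqref{eq1} holds pointwise, so $u\ge0$, and $u(x,t)>0$ whenever $u_0(x)>0$. For each $\tau<\Tm$, the function $v$ solves a linear heat equation on $(0,\tau)$ with a bounded source and a constant initial value. Hence it belongs to $H^1(\Omega\times(0,\tau))$ and satisfies \eqref{eq2}--\eqref{eq3} in the weak sense.
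\qed
\end{rem}

\begin{rem}[Comparison principle]\label{rem:comp}
Let $G$ be a bounded Lipschitz domain and $\beta\ge0$. Suppose that $z\in C(\overline G\times[0,\tau])\cap H^1(G\times(0,\tau))$ satisfies $z(\cdot,0)\le0$ and, in the weak sense,
$$
z_t-\Delta z+\beta z\le0\quad\text{in } G\times(0,\tau),
$$
with either the boundary condition $z\le0$ or the boundary condition $\partial_\nu z=0$. Then $z\le0$, because testing with $z_+=\max\{z,0\}$ gives $\frac{d}{dt}\int_Gz_+^2\,dx\le0$.

In particular, since $u^pf(v)\ge0$, comparison with a constant shows that
\begin{equation}\label{v:upper}
v\le M:=\max\{\bv_0,\kappa/b\}\qquad\text{in}\quad\Omega\times[0,\Tm).
\end{equation}
We shall also write $m:=\min\{\bv_0,\kappa/b\}$.
\qed
\end{rem}

\section{Finite-time blowup by the comparison principle}\label{sec:blowup}

We prove the theorem of \cite{MKSZ16} in the following form, in which $\alpha$ and $R_0$ may be prescribed.

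\begin{theorem}\label{thm:blowup}
Let $p>1$ and $a,b,\kappa,\bv_0>0$, and let $f\in C^1([0,\infty))$ have a positive infimum on $[R,\infty)$ for every $R>0$. Fix any $R_0$ and $\alpha$ such that
\begin{equation}\label{range}
0<R_0<\min\Big\{\bv_0,\frac\kappa b\Big\},\qquad 0<\alpha\le1,\qquad
\gamma:=\frac{\alpha p}{p-1}<\min\{n,2\},
\end{equation}
and put $F_0=\inf_{v\ge R_0}f(v)$. There is $\varepsilon_0>0$, depending only on these data and on $\Omega$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and $u_0\in C(\bOmega)$ satisfies
\begin{align}
&0<u_0(x)\le\Big(u_0(0)^{1-p}+2\varepsilon^{-(p-1)}|x|^\alpha\Big)^{-\frac1{p-1}}\qquad\text{for all}\quad x\in\Omega,\label{as1}\\
&u_0(0)\ge\bigg(\frac{a}{(1-e^{(1-p)a})F_0}\bigg)^{\frac1{p-1}},\label{as2}
\end{align}
then the solution of \eqref{eq1}--\eqref{ini} has $\Tm\le1$, and $u(0,t)\to\infty$ as $t\to\Tm$. Furthermore,
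\begin{equation}\label{est:uv}
0<u(x,t)<\varepsilon|x|^{-\frac\alpha{p-1}}\quad\text{and}\quad v(x,t)\ge R_0
\qquad\text{in}\quad\Omega\times[0,\Tm).
\end{equation}
\end{theorem}

\begin{rem}
Theorem~3.1 of \cite{MKSZ16} asserts this for \emph{some} $\alpha\in(0,1)$, $\varepsilon>0$ and $R_0\in(0,\bv_0)$. It follows by taking, for instance, $\alpha=(p-1)/(2p)$, $R_0=m/2$ and $\varepsilon=\varepsilon_0$. The upper bound in \eqref{as1} is written there as a strict inequality, which can only be meant for $x\neq0$; we allow equality everywhere.
\qed
\end{rem}

\begin{rem}
As in the proof in \cite{MKSZ16}, the number $\bv_0$ is one of the parameters on which the constants depend. This cannot be avoided. Suppose that one triple $(\alpha,\varepsilon,R_0)$ served all $\bv_0>R_0$. Take an admissible $u_0$ with $u_0(0)^pf(R_0)>\kappa$ and let $\bv_0\downarrow R_0$. The limiting solution would satisfy $v\ge R_0$ for small $t$, although $v(0,0)=R_0$ and $v_t(0,0)<0$.
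\qed
\end{rem}

Two lemmas prepare the proof, one for each barrier. In both, $(u,v)$ is the solution of \eqref{eq1}--\eqref{ini} and $0<\tau<\Tm$. The first bounds the oscillation of $v$ in terms of the supremum of the source. We set $\rho=\frac12\operatorname{dist}(0,\partial\Omega)$.

\begin{lemma}\label{lem:osc}
Let $0<r\le\rho$ and $0<\alpha\le1$. If $0\le v\le K$ and $|v_t-\Delta v|\le K/r^2$ in $\Omega\times(0,\tau)$, then
$$
|v(x,\tau)-v(0,\tau)|\le nK\big(|x|/r\big)^\alpha\qquad\text{for all}\quad x\in\Omega.
$$
\end{lemma}

\begin{proof}
The left-hand side is at most $K$, so we may assume $0<|x|<r$. Rotate the axes so that $x=(|x|,0,\dots,0)$, and write $y^*=(-y_1,y_2,\dots,y_n)$. On the half-ball $G=\{|y|<r,\ y_1>0\}$, define
$$
V(y,t)=v\Big(\frac x2+y,t\Big)-v\Big(\frac x2+y^*,t\Big),\qquad
\Phi(y)=\frac K{r^2}\Big(|y|^2+(n+1)y_1(r-y_1)\Big).
$$
Then $|V_t-\Delta V|\le2K/r^2=-\Delta\Phi$. We have $V=0\le\Phi$ if $t=0$ or $y_1=0$, and $|V|\le K\le\Phi$ if $|y|=r$. The comparison principle, applied to $\pm V-\Phi$, gives $|V|\le\Phi$. At $y=x/2$ this yields
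\[
|v(x,\tau)-v(0,\tau)|\le\Phi\Big(\frac x2\Big)\le\frac{n+1}2\,K\,\frac{|x|}r\le nK\Big(\frac{|x|}r\Big)^\alpha.\qedhere
\]
\end{proof}

The second lemma says that a small sink with a mild singularity lowers $v$ only slightly.

\begin{lemma}\label{lem:low}
Let $0<\gamma<\min\{n,2\}$. There is $A=A(\Omega,b,\gamma)>0$ such that, if $u^pf(v)\le\delta|x|^{-\gamma}$ in $\Omega\times[0,\tau]$ for some $\delta>0$, then $v\ge m-A\delta$ there.
\end{lemma}

\begin{proof}
Take $0\le\chi\in C_c^\infty(\Omega)$ equal to $1$ near the origin, and put
$$
\phi(x)=\frac{\chi(x)\,|x|^{2-\gamma}}{(2-\gamma)(n-\gamma)}\ge0.
$$
Since $\gamma<\min\{n,2\}$, we have $\phi\in C(\bOmega)\cap H^1(\Omega)$, and near the origin $\Delta\phi=|x|^{-\gamma}\in L^1$ in the sense of distributions. Thus $\Delta\phi-|x|^{-\gamma}$ is bounded in $\Omega$, and for $A$ large the function $\psi=A-\phi$ satisfies
$$
0\le\psi\le A,\qquad-\Delta\psi+b\psi\ge|x|^{-\gamma},\qquad\partial_\nu\psi=0.
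$$
For $\underline v=m-\delta\psi$ we get $\underline v\le\bv_0$ and $-\Delta\underline v+b\underline v\le\kappa-\delta|x|^{-\gamma}\le\kappa-u^pf(v)$. The comparison principle gives $v\ge\underline v\ge m-A\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let
$$
T=\sup\big\{\tau\in(0,\Tm):\ v\ge R_0\ \text{in}\ \Omega\times[0,\tau]\big\}.
$$
Then $T>0$, because $\bv_0>R_0$. By \eqref{v:upper}, we have $R_0\le v\le M$ for $t<T$. Let $F_1$ be an upper bound for $f$ and $|f'|$ on $[R_0,M]$. All constants below are independent of $\varepsilon$, $u_0$ and $T$. By \eqref{eq1}, the positive function $w=(e^{at}u)^{1-p}$ satisfies
\begin{equation}\label{w}
w_t=-(p-1)e^{(1-p)at}f(v),\qquad w(x,0)=u_0(x)^{1-p}\qquad(x\in\Omega).
\end{equation}

\smallskip\noindent
{\it Step 1. A bound for $u$ in time.}
For $t<T$, equation \eqref{w} and assumption \eqref{as2} give
$$
0<w(0,t)\le u_0(0)^{1-p}-\frac{F_0}a\big(1-e^{(1-p)at}\big)\le\frac{F_0}a\big(e^{(1-p)at}-e^{(1-p)a}\big).
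$$
Hence $T\le1$, and so $w_t\le-c$ for $t<T$, where $c=(p-1)e^{(1-p)a}F_0$. Since $w$ stays positive on $[0,T)$, this forces $w(x,t)\ge c(T-t)$. Therefore
\begin{equation}\label{rate}
u(x,t)\le\big(c(T-t)\big)^{-\frac1{p-1}}\qquad\text{in}\quad\Omega\times[0,T).
\end{equation}

\smallskip\noindent
{\it Step 2. A bound for $u$ in space.}
Fix $\tau\in(0,T)$ and put $r=\rho\,(T-\tau)^{\frac p{2(p-1)}}\le\rho$. By \eqref{eq2}, \eqref{rate} and $T\le1$,
$$
|v_t-\Delta v|\le C_0(T-\tau)^{-\frac p{p-1}}=\frac{C_0\rho^2}{r^2}\qquad\text{in}\quad\Omega\times(0,\tau),
$$
where $C_0=\kappa+bM+F_1c^{-p/(p-1)}$. Lemma~\ref{lem:osc} with $K=\max\{M,C_0\rho^2\}$ yields
$$
|v(x,\tau)-v(0,\tau)|\le nK\rho^{-\alpha}\,|x|^\alpha\,(T-\tau)^{-\gamma/2}.
$$
As $\gamma<2$ and $T\le1$, the integral of $(T-\tau)^{-\gamma/2}$ over $(0,T)$ is at most $2/(2-\gamma)$. Using \eqref{w} and \eqref{as1}, we obtain for $t<T$
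\begin{align*}
w(x,t)-w(0,t)&\ge2\varepsilon^{1-p}|x|^\alpha-(p-1)F_1\int_0^t|v(x,\tau)-v(0,\tau)|\,d\tau\\
&\ge\big(2\varepsilon^{1-p}-C_1\big)|x|^\alpha,
\end{align*}
where $C_1=2(p-1)F_1nK\rho^{-\alpha}/(2-\gamma)$. With $A$ from Lemma~\ref{lem:low}, choose $\varepsilon_0>0$ such that
$$
C_1\varepsilon_0^{p-1}\le1\qquad\text{and}\qquad AF_1\varepsilon_0^p<m-R_0.
$$
For $\varepsilon\le\varepsilon_0$ we then have $w(x,t)\ge w(0,t)+\varepsilon^{1-p}|x|^\alpha$. Since $w(0,t)>0$, it follows that
\begin{equation}\label{profile}
u(x,t)\le u(0,t)\quad\text{and}\quad 0<u(x,t)<\varepsilon|x|^{-\frac\alpha{p-1}}\qquad\text{in}\quad\Omega\times[0,T).
\end{equation}

\smallskip\noindent
{\it Step 3. Conclusion.}
By \eqref{profile}, we have $u^pf(v)\le F_1\varepsilon^p|x|^{-\gamma}$ for $t<T$, so Lemma~\ref{lem:low} gives
$$
v\ge m-AF_1\varepsilon^p>R_0\qquad\text{in}\quad\Omega\times[0,T).
$$
If $T<\Tm$, then by continuity $v\ge R_0$ would persist beyond $T$, contrary to the definition of $T$. Hence $\Tm=T\le1$, and \eqref{est:uv} holds. Since $v$ is bounded, $u$ is unbounded by Remark~\ref{rem:local}, and so is $u(0,\cdot)$ by \eqref{profile}. Finally, $e^{at}u(0,t)$ is increasing by \eqref{w}, so $u(0,t)\to\infty$ as $t\to\Tm$.
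\end{proof}

\begin{thebibliography}{99}

\bibitem{B69}
A.~Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. \textbf{7} (1969), 254--262.

\bibitem{FM85}
A.~Friedman and B.~McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. \textbf{34} (1985), 425--447.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HMP87}
S.~L.~Hollis, R.~H.~Martin and M.~Pierre, \emph{Global existence and boundedness in reaction-diffusion systems}, SIAM J. Math. Anal. \textbf{18} (1987), 744--761.

\bibitem{KSZ16}
G.~Karch, K.~Suzuki and J.~Zienkiewicz, \emph{Finite-time blowup of solutions to some activator-inhibitor systems}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 4997--5010.

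\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{MHKS18}
A.~Marciniak-Czochra, S.~H\"arting, G.~Karch and K.~Suzuki, \emph{Dynamical spike solutions in a nonlocal model of pattern formation}, Nonlinearity \textbf{31} (2018), 1757--1781; arXiv:1307.6236.

\bibitem{MKS17}
A.~Marciniak-Czochra, G.~Karch and K.~Suzuki, \emph{Instability of Turing patterns in reaction-diffusion-ODE systems}, J. Math. Biol. \textbf{74} (2017), 583--618.

\bibitem{MKSZ16}
A.~Marciniak-Czochra, G.~Karch, K.~Suzuki and J.~Zienkiewicz, \emph{Diffusion-driven blowup of nonnegative solutions to reaction-diffusion-ODE systems}, Differential Integral Equations \textbf{29} (2016), 715--730; arXiv:1511.02510.

\bibitem{MNY98}
N.~Mizoguchi, H.~Ninomiya and E.~Yanagida, \emph{Diffusion-induced blowup in a nonlinear parabolic system}, J. Dynam. Differential Equations \textbf{10} (1998), 619--638.

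\bibitem{M90}
J.~Morgan, \emph{On a question of blow-up for semilinear parabolic systems}, Differential Integral Equations \textbf{3} (1990), 973--978.

\bibitem{Pazy}
A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{P10}
M.~Pierre, \emph{Global existence in reaction-diffusion systems with control of mass: a survey}, Milan J. Math. \textbf{78} (2010), 417--455.

\bibitem{QS26}
P.~Quittner and Ph.~Souplet, \emph{Equal diffusions and zero Dirichlet boundary conditions can induce blow-up}, preprint (2026), arXiv:2610.38542.

\bibitem{T52}
A.~M.~Turing, \emph{The chemical basis of morphogenesis}, Philos. Trans. Roy. Soc. London Ser. B \textbf{237} (1952), 37--72.

\end{thebibliography}

\end{document}
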